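\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Entanglement entropy of power-law random band matrices]
{The asymptotics of the entanglement entropy for critical and metallic
power-law random band matrices}
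\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading asymptotics of the mean entanglement entropy of free
fermions on $\Z$ whose one-particle operator is a Gaussian power-law random band
matrix, with hopping of size $b|x-y|^{-\alpha}$. At the Anderson transition
$\alpha=1$, the mean entropy of an interval of length $L$ is
$(\frac23 b^2\rho(E)^2+o(1))(\ln L)^3$, where $\rho$ is the density of states.
In the metallic range $\frac12<\alpha<1$ it is
$(\frac{2\alpha-1}{1-\alpha}b^2\rho(E)^2+o(1))L^{2-2\alpha}(\ln L)^2$.
Both formulas hold for every $b>0$, for almost every Fermi energy $E$, and for
real as well as complex matrices. The variance of the particle number is smaller
by a factor $(\ln L)^{1+o(1)}$. Hence the law $(\ln L)^2$, which had been expected
at the transition on the basis of the variance, does not describe the entropy.
\end{abstract}

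\maketitle

\section{Introduction}

We study the ground state of a non-interacting Fermi gas on $\Z$ with random
long-range hopping. Its one-particle operator $H$ has independent centred
Gaussian entries, up to symmetry, with
$\E|H_{xy}|^2\sim b^2|x-y|^{-2\alpha}$. These power-law random band matrices were
introduced in \cite{MFDQS}, following Levitov's analysis of long-range resonances
\cite{Lev}. In the physics literature they are a standard model of the Anderson
transition: the system is a metal for $\alpha<1$, an insulator for $\alpha>1$,
and critical at all energies and for all $b$ when $\alpha=1$, see \cite{EM}.

Let $P=1_{(-\infty,E]}(H)$ be the Fermi projection and let $P_A$ be its
compression to $A=\{1,\dots,L\}$. The entanglement entropy of $A$ and the quantum
variance of the number of particles in $A$ are
\begin{equation}\label{eq:SV}
 S_L:=\tr h(P_A),\qquad V_L:=\tr P_A(1-P_A),
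\end{equation}
where $h(\lambda):=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda)$. The problem is
to find the growth of $\E S_L$ at the transition and on its metallic side.

Rigorous results are available on either side of this question. Translation
invariant Fermi gases obey a logarithmically enhanced area law \cite{LSS}, and
exponential localization at the Fermi energy implies a strict area law
\cite{PS,EPS}. A logarithmic lower bound at the critical energies of the random
dimer model was proved in \cite{MPS}. For power-law random band matrices there are
recent results on localization lengths \cite{FYY}, but to our knowledge the entropy
has been treated only numerically and heuristically. Pouranvari and Yang \cite{PY}
observed that the area law fails in the metallic phase. Analytic predictions for
disordered fermions usually rest on the approximation
$S_L\approx\frac{\pi^2}{3}V_L$, the first term of the cumulant series of
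\cite{KL}, see \cite{BTGM}. Working with the second cumulant, Yin \cite{Yin}
recently arrived at the laws $L^{2-2\alpha}\ln L$ for $\alpha<1$ and $(\ln L)^2$
for $\alpha=1$. The same paper reports that numerical data at $\alpha=1$ had been
fitted by $L^{0.33}$.

We prove that the growth at $\alpha=1$ is neither of these. For almost every $E$,
\begin{equation}\label{eq:intro}
 \E S_L\sim\tfrac23\,b^2\rho(E)^2(\ln L)^3 ,
\end{equation}
and we find the exact asymptotics for $\frac12<\alpha<1$ as well, see
Theorem~\ref{thm:main}. The predicted laws do hold for the variance, up to a
factor $(\ln\ln L)^2$. The entropy is larger by another logarithm, because the
variance is spread over many eigenvalues of $P_A(1-P_A)$ which are polynomially
small in $L$.

The coupling $b$ is not a small parameter, and we use no information on the
eigenfunctions. Instead we cut $\Z$ into independent blocks and split the coupling
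between them into two parts. One part is small relative to the decoupled operator
and can be treated to first order. The other has low rank. Under a perturbation of
low rank the eigenvector overlaps form a Cauchy-like matrix. For rank one, this
structure gives the exponent in Anderson's orthogonality catastrophe
\cite{And,Geb}. We need a different consequence of it, namely that such matrices
have logarithmic numerical rank, cf.\ \cite{BT}. The low-rank part therefore
affects only few eigenvalues of $P_A(1-P_A)$, and a separate bound on the variance
shows that their contribution to the entropy is negligible.

\section{Model and results}

Fix $\alpha\in(\frac12,1]$ and $b>0$, and put $\gamma:=2\alpha-1\in(0,1]$. Let
$s:\Z\to[0,\infty)$ be even, with
\begin{equation}
 s(0)>0\qquad\text{and}\qquad\lim_{r\to\infty}r^{2\alpha}s(r)=b^2 .
\end{equation}
Let $H_{xy}=\overline{H_{yx}}$, $x\le y$, be independent centred Gaussian
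variables with $\E|H_{xy}|^2=s(x-y)$. The off-diagonal entries are either all real
or all complex with rotation invariant law.

We write $\|\cdot\|_p$ for the Schatten norms, $H_I$ for the compression of $H$ to
a set $I\subset\Z$, and
\[
 A:=\{1,\dots,L\},\qquad B:=\Z\setminus A,\qquad T:=1_AH1_B .
\]
The total variance of the bonds leaving $A$ is
\begin{equation}\label{eq:Sigma}
 \Sigma_L:=\E\|T\|_2^2=\sum_{r\in\Z}\min(|r|,L)\,s(r)\sim
 \begin{cases}
  2b^2\ln L,&\gamma=1,\\[1mm]
  \dfrac{2b^2}{\gamma(1-\gamma)}\,L^{1-\gamma},&\gamma<1.
 \end{cases}
\end{equation}
The sum also defines $\Sigma_L$ for non-integer $L$.

Almost surely, $H$ is essentially self-adjoint on the finitely supported vectors.
Indeed, for $x\in A$ we have
$(H\pm i)(H_A\pm i)^{-1}\delta_x=\delta_x+T^*(H_A\pm i)^{-1}\delta_x$. By
stationarity this gives
$L\,\E\dist(\delta_0,\operatorname{ran}(H\pm i))^2\le\Sigma_L=o(L)$, so both
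ranges are dense. We denote the closure by $H$ again. By Wegner's estimate
\cite{Weg}, the averaged spectral measure of $\delta_0$ has a bounded density
$\rho$, the density of states. Our main result is the following.

\begin{theorem}\label{thm:main}
For Lebesgue almost every $E\in\R$ we have $\rho(E)>0$ and, as $L\to\infty$,
\begin{equation}\label{eq:main}
 \E S_L\sim b^2\rho(E)^2\times
 \begin{cases}
  \dfrac23\,(\ln L)^3,&\alpha=1,\\[3mm]
  \dfrac{2\alpha-1}{1-\alpha}\,L^{2-2\alpha}(\ln L)^2,&\frac12<\alpha<1.
 \end{cases}
\end{equation}
Moreover, there are $c,C>0$, depending on $E$, such that for all large $L$
\begin{equation}\label{eq:var}
 c\,\Sigma_L\ln L\le\E V_L\le C\,\Sigma_L\ln L\,(\ln\ln L)^2 .
\end{equation}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item The theorem gives $\E S_L/\E V_L=(\ln L)^{1+o(1)}$. Thus the approximation
of the entropy by the second cumulant misses the order of growth.
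\item The R\'enyi entropy of any fixed index $q>1$ lies between two positive
multiples of $V_L$. It therefore obeys \eqref{eq:var} and grows more slowly than
the von Neumann entropy.
\item Here is a heuristic reading of \eqref{eq:main}. A site $x\in A$ is coupled to
$B$ with total variance $\Gamma_x=\sum_{y\in B}s(x-y)$. To lowest order, the
occupation of a level near $x$ at distance $a\gg\Gamma_x$ from the Fermi energy
differs from $0$ or $1$ by $\rho\Gamma_x/a$. Integrating over $a$ gives a variance
$2\rho^2\Gamma_x|\ln\Gamma_x|$ and an entropy $\rho^2\Gamma_x(\ln\Gamma_x)^2$ per
site. The theorem says that this is exact to leading order, although perturbation
theory breaks down on every length scale.
\item The lower bounds in \eqref{eq:main} and \eqref{eq:var} hold at every Lebesgue
point of $\rho$ with $\rho(E)>0$. The upper bounds exclude a further null set, so
we make no claim about a prescribed energy such as $E=0$. We do not treat the
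insulating range $\alpha>1$.
\end{enumerate}
\end{remarks}

The proof starts from a representation of the entropy in terms of singular values.
For a Hilbert--Schmidt operator $Z$ with singular values $\sigma_j(Z)$ and $t>0$, let
\begin{equation}
 K_t(Z):=\sum_j\min\big(\sigma_j(Z)^2,t\big).
\end{equation}

\begin{lemma}\label{lem:rep}
Let $X:=1_AP1_B$. Then $V_L=\|X\|_2^2$ and
\begin{equation}
 \Big|S_L-\int_0^1K_t(X)\,\frac{\dd t}{t}\Big|\le V_L .
\end{equation}
\end{lemma}

\begin{proof}
We have $XX^*=P_A(1-P_A)$. Let $\lambda\in[0,1]$ and $q=\lambda(1-\lambda)$. Then
$\int_0^1\min(q,t)\,\dd t/t=q-q\ln q$, and
\[
 h(\lambda)+q\ln q=-\lambda^2\ln\lambda-(1-\lambda)^2\ln(1-\lambda)\in[0,2q].
\]
Now sum over the eigenvalues of $P_A$.
\end{proof}

Section~\ref{sec:det} contains the deterministic part of the argument. In
Section~\ref{sec:proof} we compute $\E K_t(X)$ for polynomially small $t$ and deduce
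Theorem~\ref{thm:main}. The upper bound in \eqref{eq:var} is proved in the appendix.

\section{Low-rank reduction of a perturbation}\label{sec:det}

Nothing in this section is random. We first record that $K_t$ is stable under
errors of small norm and under errors of small rank.

\begin{lemma}\label{lem:K}
The functional $K_t^{1/2}$ is subadditive, and
$K_t(Z)\le\min(\|Z\|_2^2,\,t\rank Z)$. For every orthogonal projection $\Pi$,
\begin{equation}\label{eq:Kproj}
 \|\Pi Z\|_2^2-t^{-1}\|\Pi Z\|_4^4\le K_t(Z)\le\|\Pi Z\|_2^2+t\rank(1-\Pi).
\end{equation}
\end{lemma}

\begin{proof}
The Eckart--Young theorem gives
$K_t(Z)=\min_F\big(\|Z-F\|_2^2+t\rank F\big)$. This implies the subadditivity and
all upper bounds. The lower bound follows from $\sigma_j(\Pi Z)\le\sigma_j(Z)$ and
$\min(q,t)\ge q-q^2/t$.
\end{proof}

Let $H_0$ be self-adjoint and let $W$ be a self-adjoint Hilbert--Schmidt operator.
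Fix $u\in\R$ and $\eta_0>0$, and define
\begin{equation}\label{eq:w}
 D:=|H_0-u-i\eta_0|^{1/2},\qquad \mathcal W:=D^{-1}WD^{-1},\qquad
 w:=\|\mathcal W\|_2 .
\end{equation}

\begin{theorem}\label{thm:split}
For $0<\varepsilon\le\frac12$ there is a decomposition $W=W_1+W_2$ into
self-adjoint operators with the following properties.
\begin{enumerate}
\item $\rank W_1\le w^2/\varepsilon^2$ and
$\|W_1\|_2\le\|W\|_2^2/(\varepsilon\eta_0)$.
\item Let $\eta\ge\eta_0$, and let $G_0$ and $G_2$ be the resolvents of $H_0$ and
$H_0+W_2$ at $u+i\eta$. Then $G_2=G_0-G_0W_2G_0+R$, where
\begin{equation}\label{eq:R}
 \|R\|_2\le2\varepsilon w/\eta\qquad\text{and}\qquad\|R\|_1\le2w^2/\eta .
\end{equation}
\item A unitary which commutes with $H_0$ and anticommutes with $W$ also
anticommutes with $W_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $g(t):=t^{-1}1_{\{|t|>\varepsilon\}}$ and
$W_1:=WD^{-1}g(\mathcal W)D^{-1}W$. Since $\|D^{-1}\|^2\le1/\eta_0$ and $\mathcal W$
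has at most $w^2/\varepsilon^2$ eigenvalues of modulus greater than $\varepsilon$,
we obtain (i). Since $g$ is odd, we obtain (iii).

The operator
$\mathcal W_2:=D^{-1}W_2D^{-1}=\mathcal W\,1_{[-\varepsilon,\varepsilon]}(\mathcal W)$
satisfies $\|\mathcal W_2\|\le\varepsilon$ and $\|\mathcal W_2\|_2\le w$. By the
spectral theorem, $\|D^2G_0\|\le1$ and $\|DG_0\|^2\le1/\eta$. For $n\ge1$,
\[
 (G_0W_2)^nG_0=(DG_0)\,\mathcal W_2\,(D^2G_0\,\mathcal W_2)^{n-1}(DG_0).
\]
Hence $\sum_{n\ge0}(-G_0W_2)^nG_0$ converges in norm. Its sum $\widetilde G$
satisfies $\widetilde G=G_0-G_0W_2\widetilde G$, so it equals $G_2$. The term with
index $n\ge2$ has Hilbert--Schmidt norm at most $w\varepsilon^{n-1}/\eta$ and trace
norm at most $w^2\varepsilon^{n-2}/\eta$. Summation gives \eqref{eq:R}.
\end{proof}

The part $W_1$ changes each resolvent by an operator of low rank. The next lemma
shows that this property survives the integration which produces the Fermi
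projection. It is an elementary version of the singular value bounds for matrices
with displacement structure in \cite{BT}.

\begin{lemma}\label{lem:lowrank}
Let $G'(\eta)$ and $G''(\eta)$ be the resolvents of two self-adjoint operators at
$u+i\eta$. Let $U$ have finite rank, $0<\eta_0\le\frac12$ and $M\in\N$. Then there is
an operator $F$ with $\rank F\le M\lceil\log_2(1/\eta_0)\rceil\rank U$ and
\[
 \Big\|\int_{\eta_0}^1G'(\eta)\,U\,G''(\eta)\,\dd\eta-F\Big\|_2
 \le2^{1-M}\eta_0^{-2}\|U\|_2 .
\]
\end{lemma}

\begin{proof}
Cover $[\eta_0,1]$ by $\lceil\log_2(1/\eta_0)\rceil$ intervals $[\eta_1/2,\eta_1]$.
On each of them,
\[
 G'(\eta)=\sum_{m\ge0}\big(i(\eta-\eta_1)\big)^mG'(\eta_1)^{m+1},
\]
and the $m$th term has norm at most $2^{-m}/\eta_0$. Its contribution to the
integral has range inside the range of $G'(\eta_1)^{m+1}U$. Let $F$ collect the
contributions with $m<M$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

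From now on $\ell:=\ln L$ and $\Sigma:=\Sigma_L$, and $L$ is large. Constants
$c,C>0$ depend only on $s$ unless stated otherwise. By \eqref{eq:Sigma},
$L^{1-\gamma}\le C\Sigma$.

We use two known estimates. Let $H'$ be a self-adjoint operator on
$\ell^2(\Lambda)$ whose diagonal entries are independent, independent of the other
entries, and have a common density bounded by $\varrho$. Let $G=(H'-z)^{-1}$ with
$\eta=\Im z>0$, and $\Im G=(G-G^*)/2i$. Wegner's estimate \cite{Weg} states that the
averaged spectral measure of each $\delta_x$ has a density bounded by $\varrho$. For
finite $\Lambda$, the generalized Minami estimate \cite{Min,GV,BHS} states that
\begin{equation}\label{eq:minami}
 \E\det\big((\Im G)_{xy}\big)_{x,y\in Q}\le(\pi\varrho)^{|Q|}
 \qquad\text{for all }Q\subset\Lambda .
\end{equation}
Both hold for real and for complex Hermitian $H'$. In our case
$\varrho=(2\pi s(0))^{-1/2}$.

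\begin{lemma}\label{lem:moments}
If $\Lambda$ is finite, $Q\subset\Lambda$ and $\eta|Q|\ge1$, then
\[
 \E\exp\Big(\frac1{2|Q|}\sum_{x\in Q}\Im G_{xx}\Big)\le e^{\pi\varrho}.
\]
\end{lemma}

\begin{proof}
The matrix $M:=|Q|^{-1}1_Q(\Im G)1_Q$ satisfies $0\le M\le1$, so
$e^{\tr M/2}\le\det(1+M)$. Expanding into principal minors and using
\eqref{eq:minami} gives $\E\det(1+M)\le(1+\pi\varrho/|Q|)^{|Q|}$.
\end{proof}

Suppose that $\Z$ is partitioned into finitely many blocks, of which only one is
infinite. Write $H=H_0+W$, where $W$ consists of the entries joining different
blocks. Then $W$ has finite rank, and $W$ and the blocks of $H_0$ are independent.
Since $D$ is block diagonal, the quantity $w$ in \eqref{eq:w} satisfies
\begin{equation}\label{eq:Ew}
 \E w^2=\sum_{x,y}\E|W_{xy}|^2\;\E(D^{-2})_{xx}\;\E(D^{-2})_{yy}
 \le C\ln^2(2+1/\eta_0)\;\E\|W\|_2^2 ,
\end{equation}
where the last step is Wegner's estimate. As a first application we compare the
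density of states of a finite interval $I$ with $\rho$. Let
\[
 m_I(z):=|I|^{-1}\,\E\tr(H_I-z)^{-1},\qquad m(z):=\int\frac{\rho(v)}{v-z}\,\dd v .
\]

\begin{lemma}\label{lem:dos}
For $\eta=\Im z>0$,
\[
 |m_I(z)-m(z)|\le C\,\frac{\ln(2|I|)\,\ln^2(2+1/\eta)}{|I|^{\gamma}\,\eta}.
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:split} to the partition $\{I,\Z\setminus I\}$, with
$u+i\eta_0=z$ and $\varepsilon=\frac12$. Part (iii) for the unitary $2\cdot1_I-1$
gives $1_IG_0W_2G_01_I=0$. If $G=(H-z)^{-1}$, then $G-G_2$ has rank at most $4w^2$
and norm at most $2/\eta$. Therefore $|\tr1_I(G-G_0)|\le10w^2/\eta$. Take
expectations and use \eqref{eq:Ew} with
$\E\|W\|_2^2=2\Sigma_{|I|}\le C|I|^{1-\gamma}\ln(2|I|)$.
\end{proof}

We now fix the partition that is used in the rest of this section. Let
$d(x):=\dist(x,B)$ for $x\in A$ and $d(x):=\dist(x,A)$ for $x\in B$. The infinite
block is $\{d>L\ell\}$. Its complement is divided into $O(\ell^2)$ intervals $I$, each
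contained in $A$ or in $B$, such that
\begin{equation}\label{eq:whitney}
 |I|\ge c\,d(x)/\ell\quad\text{and}\quad\diam I\le C\,d(x)/\ell
 \qquad\text{for all }x\in I .
\end{equation}
To construct them, work on each of the four stretches on which $d$ is monotone. Take
singletons where $d\le\ell$, group the other sites according to
$\lfloor\ell\ln d\rfloor$, and merge the first and the last group with their
neighbours. All finite blocks have length at most $CL$, so
\begin{equation}\label{eq:EW}
 \E\|W\|_2^2\le C\ell^2\Sigma .
\end{equation}

For finite blocks $I\subset A$ and $J\subset B$ let $r_{IJ}:=\dist(I,J)$. Since
$d(x),d(y)\le|x-y|$ on $A\times B$, we have $|I|,|J|\le2r_{IJ}$, and
$|x-y|=(1+O(1/\ell))\,r_{IJ}$ on $I\times J$. We call $(I,J)$ a \emph{good pair} if
\begin{equation}\label{eq:good}
 |I|,|J|\ge r_{IJ}/\ell^2 .
\end{equation}
If $(x,y)\in A\times B$ does not belong to a good pair, then
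$\min(d(x),d(y))\le C|x-y|/\ell$. This also holds when $y$ is in the infinite block.
There are at most $C\min(r/\ell,L)$ such $(x,y)$ with $|x-y|=r$. Hence
\begin{equation}\label{eq:bad}
 \sum_{(x,y)\text{ not in a good pair}}s(x-y)\le C\ell^{-1}\Sigma_{L\ell}
 \le C\ell^{-\gamma}\Sigma .
\end{equation}

For a bounded Borel function $\phi$ on $\R^2$ and a Hilbert--Schmidt operator $Z$,
let $\phi\star Z$ be the double operator integral with respect to $H_0-E$. Thus the
matrix element of $Z$ between eigenvectors of $H_0-E$ with eigenvalues $a$ and $a'$
is multiplied by $\phi(a,a')$. For blocks $I\subset A$ and $J\subset B$ put
$T_{IJ}:=1_IH1_J$. Independence gives
\begin{equation}\label{eq:iso}
 \E\|\phi\star T_{IJ}\|_2^2=\sum_{x\in I,\,y\in J}s(x-y)\iint|\phi|^2\,\dd\mu_x\,\dd\mu_y
 \le C\|\phi\|_{L^2}^2\sum_{x\in I,\,y\in J}s(x-y),
\end{equation}
where $\mu_x$ is the averaged spectral measure of $\delta_x$ for $H_0-E$. We define
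\begin{equation}
 \kappa(a,a'):=-\frac{1_{\{aa'<0\}}\,1_{\{1/L\le|a|<1\}}}{|a|+|a'|},\qquad
 Y:=\sum_{(I,J)\text{ good}}\kappa\star T_{IJ}.
\end{equation}
Since $\|\kappa\|_{L^2}^2=2\ell$, we have $\E\|Y\|_2^2\le C\Sigma\ell$. The operator
$Y$ is essentially the result of first-order perturbation theory for $X$. The next
lemma says in which sense this result is correct.

\begin{lemma}\label{lem:XY}
For every $E\in\R$ we can write $X=Y+F+Z$ with
\[
 \E\rank F\le C\ell^{12}\Sigma\qquad\text{and}\qquad
 \E\|Z\|_2^2\le C\ell^{1-\gamma}\Sigma .
\]
\end{lemma}

\begin{proof}
We call a random operator negligible if it obeys the bound claimed for $Z$. Let
$\eta_0:=1/L$, and let $G(\eta)$ be the resolvent of $H$ at $E+i\eta$. Put
$f_0:=1_{(-\infty,0]}$ and
\[
 f_\eta(a):=\frac12-\frac1\pi\arctan\frac a\eta
 =\frac12-\frac1\pi\int_\eta^\infty\Re\frac1{a-i\eta'}\,\dd\eta' .
\]
Wegner's estimate gives $\E\|1_A(P-f_{\eta_0}(H-E))\|_2^2\le CL\eta_0=C$. Moreover,
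$\|1_AG(\eta)1_B\|_2\le\|[H,1_A]\|_2/\eta^2$, and the same holds for $G(\eta)^*$.
Hence, up to a negligible operator, $X$ equals
\begin{equation}\label{eq:Xint}
 -\frac1\pi\int_{\eta_0}^1 1_A\,\Re G(\eta)\,1_B\,\dd\eta,
 \qquad \Re G:=\tfrac12(G+G^*).
\end{equation}

Apply Theorem~\ref{thm:split} with $u=E$ and $\varepsilon=\ell^{-3}$. By
\eqref{eq:Ew} and \eqref{eq:EW}, $\E w^2\le C\ell^4\Sigma$. The resolvent identity
$G=G_2-GW_1G_2$ yields
\begin{equation}\label{eq:four}
 G=G_0+R+\big(G_0W_1G_0-GW_1G_2\big)-G_0WG_0 .
\end{equation}
We insert these four terms into \eqref{eq:Xint}. The first contributes nothing. By
\eqref{eq:R}, the contribution of the second has Hilbert--Schmidt norm at most
$\varepsilon w\ell$, so it is negligible.

To the third term we apply Lemma~\ref{lem:lowrank} with $M=\lceil20\ell\rceil$. This
produces an operator $F$ with
$\E\rank F\le C\ell^2\varepsilon^{-2}\E w^2\le C\ell^{12}\Sigma$. The error has
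Hilbert--Schmidt norm at most $CL^{-10}\ell^3\|W\|_2^2$. It is negligible because
$\E\|W\|_2^4\le3(\E\|W\|_2^2)^2\le CL^2$.

The last term contributes $\kappa_0\star T$, where
$\kappa_0=f_{\eta_0}^{[1]}-f_1^{[1]}$ and $f^{[1]}(a,a'):=(f(a)-f(a'))/(a-a')$. Almost
everywhere on $\R^2$ we have
\[
 \kappa_0-\kappa=e_{\eta_0}-e_1,\qquad\text{where}\quad
 e_\eta:=f_\eta^{[1]}-1_{\{|a|\ge\eta\}}f_0^{[1]} .
\]
By scaling, $\|e_\eta\|_{L^2}$ does not depend on $\eta$. It is finite because
$|e_1(a,a')|\le C(1+|a|)^{-1}(1+|a'|)^{-1}$. This bound is immediate if $|a|<1$ or
$|a'|\le\frac12$. In the remaining case it follows from
$(f_1-f_0)(a)=\pi^{-1}\arctan(1/a)$. By \eqref{eq:iso}, $(\kappa_0-\kappa)\star T$ is
thus negligible. Finally, $\kappa\star T-Y$ is negligible by \eqref{eq:iso} and
\eqref{eq:bad}.
\end{proof}

To find the singular values of $Y$, we remove the levels closest to the Fermi energy.
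For $\theta>0$ define
\[
 \epsilon_I:=L^\theta|I|^{-\gamma},\qquad
 \Pi_\theta:=\bigoplus_{I\subset A}1_{[\epsilon_I,\infty)}(|H_I-E|)
 \quad\text{on }\ell^2(A).
\]
Furthermore, let
\begin{equation}\label{eq:Phi}
 \Phi(\theta):=\rho(E)^2\times
 \begin{cases}(1-\theta)^2,&\gamma=1,\\ 2(\gamma-\theta),&\gamma<1.\end{cases}
\end{equation}

\begin{lemma}\label{lem:Y}
Let $E$ be a Lebesgue point of $\rho$ and $0<\theta<\gamma$. Then, as $L\to\infty$,
\begin{enumerate}
\item $\E\rank(1-\Pi_\theta)\le C\ell^2\,\Sigma\,L^{\theta}$,
\item $\E\|\Pi_\theta Y\|_2^2=(\Phi(\theta)+o(1))\,\Sigma\ell$,
\item $\E\|\Pi_\theta Y\|_4^4\le C\ell^{20}\,\Sigma\,L^{-\theta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Wegner's estimate, the block $I$ contributes at most
$C|I|\epsilon_I\le CL^{1-\gamma+\theta}$.

(ii) Only good pairs with $\epsilon_I<1$ contribute. For these, $r_{IJ}\ge L^\theta/2$,
so $s(x-y)$ is constant on $I\times J$ up to a factor $1+o(1)$, uniformly in the pair.
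Let $\rho_I\le\varrho$ be the density of $|I|^{-1}\sum_{x\in I}\mu_x$. By
\eqref{eq:iso}, the contribution of the pair is
$(1+o(1))\,N_{IJ}\sum_{I\times J}s(x-y)$, where
\[
 N_{IJ}:=\iint_{\epsilon_I\le|a|<1,\ aa'<0}
 \frac{\rho_I(a)\rho_J(a')}{(|a|+|a'|)^2}\,\dd a\,\dd a' .
\]
The part of this integral coming from a shell $\epsilon\le|a|<e\epsilon$ equals
\begin{equation}\label{eq:shell}
 \iint\phi(v,v')\,\rho_I(\epsilon v)\,\rho_J(\epsilon v')\,\dd v\,\dd v',\qquad
 \phi(v,v'):=\frac{1_{\{vv'<0\}}1_{\{1\le|v|<e\}}}{(|v|+|v'|)^2}.
\end{equation}
Since $\iint\phi=2$, it is at most $2\varrho^2$.

We claim that \eqref{eq:shell} tends to $2\rho(E)^2$, uniformly over good pairs and
$\epsilon_I\le\epsilon\le1/\ell$. Take any sequence of such data with $L\to\infty$,
and fix $\zeta$ with $\Im\zeta>0$. Both $|I|^\gamma\epsilon$ and $|J|^\gamma\epsilon$
are at least $c\ell^{-2}L^\theta$. Hence Lemma~\ref{lem:dos} gives
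\[
 \int\rho_I(\epsilon v)\,\Im\frac1{v-\zeta}\,\dd v=\Im m_I(E+\epsilon\zeta)
 =\Im m(E+\epsilon\zeta)+o(1)\longrightarrow\pi\rho(E),
\]
and likewise for $J$. The Poisson kernels span a dense subspace of $L^1(\R)$.
Therefore the uniformly bounded functions $\rho_I(\epsilon\,\cdot)$ and
$\rho_J(\epsilon\,\cdot)$ converge weak-$*$ to the constant $\rho(E)$. Their tensor
product then converges weak-$*$ to $\rho(E)^2$, which proves the claim.

There are $O(\ln\ell)$ shells with $\epsilon>1/\ell$. By \eqref{eq:good},
$\ln|I|=\ln\min(|x-y|,L)+O(\ln\ell)$ on $I\times J$. Summing over the shells, we find
for all good pairs, uniformly,
\[
 N_{IJ}=2\rho(E)^2\big(\gamma\ln\min(|x-y|,L)-\theta\ell\big)_++o(\ell).
\]
Together with \eqref{eq:bad} this yields
\[
 \E\|\Pi_\theta Y\|_2^2=2\rho(E)^2\sum_{r\ne0}\min(|r|,L)\,s(r)
 \big(\gamma\ln\min(|r|,L)-\theta\ell\big)_++o(\Sigma\ell).
\]
Consider $\ell^{-1}\ln\min(|r|,L)$ under the probability weights
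$\min(|r|,L)s(r)/\Sigma$. Its law converges to the uniform law on $[0,1]$ if
$\gamma=1$, and to the point mass at $1$ if $\gamma<1$. This gives (ii).

(iii) Fix a good pair with $\epsilon:=\epsilon_I<1$ and put $r:=r_{IJ}$. By Jensen's
inequality, $\E\|\Pi_\theta(\kappa\star T_{IJ})\|_4^4$ can only increase if we add
independent Gaussians to $T_{IJ}$ so that all entries have variance
$\bar s:=\max_{I\times J}s(x-y)\le Cr^{-1-\gamma}$. After this change the entries of
$T_{IJ}$ are also independent in the eigenbases of $H_I-E$ and $H_J-E$. Given $H_0$,
the matrix $\Pi_\theta(\kappa\star T_{IJ})$ then has independent centred Gaussian
entries with variances
\[
 v_{aa'}\le\frac{\bar s\,1_{\{|a|\ge\epsilon\}}}{(|a|+|a'|)^2}
 \le\frac{2\bar s}{|a-i\epsilon|\,|a'-i\epsilon|}.
\]
The conditional expectation of the fourth power of its Schatten $4$-norm is at most
\[
 3\sum_a\Big(\sum_{a'}v_{aa'}\Big)^2+3\sum_{a'}\Big(\sum_av_{aa'}\Big)^2 .
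\]
Wegner's estimate gives $\E\sum_a|a-i\epsilon|^{-2}\le C|I|/\epsilon$. Next,
\[
 \sum_a\frac1{|a-i\epsilon|}\le C\int_\epsilon^\infty
 \tr\Im(H_I-E-i\eta)^{-1}\,\frac{\dd\eta}{\eta}.
\]
The right-hand side has second moment at most $C\ell^2|I|^2$. Here we use
Lemma~\ref{lem:moments} for $\eta\le1$ and the bound $|I|/\eta$ on the trace for
$\eta>1$. The same estimates hold for $J$, since
$\epsilon|I|,\epsilon|J|\ge1$. The blocks $H_I$ and $H_J$ are independent, so
\[
 \E\|\Pi_\theta(\kappa\star T_{IJ})\|_4^4\le C\bar s^2\ell^2r^3/\epsilon
 \le C\ell^2r^{1-\gamma}L^{-\theta}\le C\ell^4\,\Sigma\,L^{-\theta},
\]
where we used $r\le\ell^2L$. The triangle inequality over the $O(\ell^4)$ good pairs
gives (iii).
\end{proof}

The largest singular values of $X$ are not described by $Y$. They are controlled by
the following lemma, which is proved in the appendix.

\begin{lemma}\label{lem:var}
For almost every $E$ there is $C_E<\infty$ such that
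$\E V_L\le C_E\,\Sigma\,\ell\,(\ln\ell)^2$ for all large $L$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that $\rho>0$ almost everywhere. We have
$((H-z)^{-1})_{00}=(H_{00}-\sigma(z))^{-1}$ with a Herglotz function $\sigma$ that is
independent of $H_{00}$. Thus $\pi^{-1}\Im m(z)=\E\,p(\sigma(z))$, where $p$ is the
Poisson extension of the density of $H_{00}$. The function $p$ is continuous and
positive on the closed upper half-plane. For almost every $E$, the limit
$\sigma(E+i0)$ exists and is finite almost surely. Fatou's lemma now gives
$\rho(E)>0$ for almost every $E$.

Let $E$ be a Lebesgue point of $\rho$. By Lemmas~\ref{lem:K} and~\ref{lem:XY} and
Minkowski's inequality,
\begin{equation}\label{eq:KXY}
 \big|(\E K_t(X))^{1/2}-(\E K_t(Y))^{1/2}\big|\le C(\ell^{1-\gamma}\Sigma)^{1/2}
 \qquad\text{for all }t\le\ell^{-12}.
\end{equation}
In particular $\E K_t(X)\le C\Sigma\ell$ for these $t$. Now let $t=L^{-\theta}$ with
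$0<\theta<\gamma$. We apply \eqref{eq:Kproj} to $Y$ and $\Pi_{\theta'}$, with
$\theta'>\theta$ for the lower bound and $\theta'<\theta$ for the upper bound. By
Lemma~\ref{lem:Y}, the terms containing $t$ are $o(\Sigma)$. Letting
$\theta'\to\theta$ and using \eqref{eq:KXY}, we obtain
\begin{equation}\label{eq:Klimit}
 \lim_{L\to\infty}\frac{\E K_{L^{-\theta}}(X)}{\Sigma\ell}=\Phi(\theta).
\end{equation}
Since $V_L\ge K_t(X)$, this proves the lower bound in \eqref{eq:var}. The upper bound
is Lemma~\ref{lem:var}.

We split the integral in Lemma~\ref{lem:rep} at $L^{-\gamma}$ and at $\ell^{-12}$.
Since $\rank X\le L$, the first part is at most $L^{1-\gamma}\le C\Sigma$. The third
part is at most $12V_L\ln\ell$. By Lemma~\ref{lem:var}, its expectation is
$o(\Sigma\ell^2)$ for almost every $E$, and so is $\E V_L$. In the middle part we
substitute $t=L^{-\theta}$ and use \eqref{eq:Klimit} with dominated convergence. The
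result is
\begin{equation}\label{eq:final}
 \lim_{L\to\infty}\frac{\E S_L}{\Sigma\ell^2}=\int_0^\gamma\Phi(\theta)\,\dd\theta
 =\rho(E)^2\times\begin{cases}1/3,&\gamma=1,\\ \gamma^2,&\gamma<1.\end{cases}
\end{equation}
Inserting \eqref{eq:Sigma} gives \eqref{eq:main}.

The lower bound in \eqref{eq:final} does not need Lemma~\ref{lem:var}. Indeed, in the
notation of Lemma~\ref{lem:rep} we have
$h(\lambda)\ge-q\ln q=\int_0^{1/e}\min(q,t)\,\dd t/t$, so $S_L$ is at least the middle
part of the integral.
\end{proof}

\appendix
\section{Proof of the variance bound}

We prove Lemma~\ref{lem:var}. We first work on the ring $\Z/N\Z$, with the distance
$|x-y|$ measured along the ring and a Gaussian matrix $H$ with variances $s(|x-y|)$.
All constants are independent of $N$. The first lemma is an upper bound of golden rule
type for a current carried by the bonds of one length scale.

\begin{lemma}\label{lem:golden}
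Let $1\le r\le N/2$ be an integer. Let $c_{xy}=-c_{yx}$ be deterministic complex
numbers with $|c_{xy}|\le1$, which vanish unless $r\le|x-y|<2r$. Put
$\mathcal J:=(c_{xy}H_{xy})_{x,y}$ and $G:=(H-E-i\eta)^{-1}$. Then, for all $E\in\R$
and $\eta\ge r^{-\gamma}$,
\[
 \E\|G\mathcal JG\|_2^2\le CN\,r^{-\gamma}\eta^{-2}.
\]
\end{lemma}

\begin{proof}
The part of $H$ on these bonds is $\sum_e\xi_eM_e$, with independent standard real
Gaussians $\xi_e$. There is one index $e$ per bond in the real case and two in the
complex case. If $e$ belongs to the bond $\{x,y\}$, then $M_e=p_e+p_e^*$ with
$p_e=\omega_e|x\rangle\langle y|$ and $|\omega_e|^2\le\bar s:=Cr^{-1-\gamma}$.
Moreover, $\mathcal J=\sum_e\xi_e\mathcal J_e$ with
$\mathcal J_e=c_{xy}(p_e-p_e^*)$.

Let $u_e:=G\mathcal J_eG$ and $\partial_e:=\partial/\partial\xi_e$. Gaussian
integration by parts gives the standard bound for the divergence, see
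\cite[Section~1.3]{Nua},
\begin{equation}\label{eq:div}
 \E\Big\|\sum_e(\xi_eu_e-\partial_eu_e)\Big\|_2^2
 \le\sum_e\E\|u_e\|_2^2+\sum_{e,f}\E\|\partial_fu_e\|_2^2 .
\end{equation}

Put $g_x:=\Im G_{xx}$ and $\bar g_x:=r^{-1}\sum_{|y-x|<2r}g_y$. The resolvent identity
gives $\|G\delta_x\|^2=\|G^*\delta_x\|^2=g_x/\eta$. Divide the ring into arcs $Q$ with
$r\le|Q|\le2r$, and let $Q^*$ be the $2r$-neighbourhood of $Q$. Then
$\sum_{x\in Q}g_x\bar g_x^{\,n}\le r\,(r^{-1}\sum_{y\in Q^*}g_y)^{n+1}$. Since
$\eta r\ge1$, Lemma~\ref{lem:moments} yields
\[
 \E\sum_xg_x\bar g_x^{\,n}\le CN\qquad\text{for }n=0,1,2 .
\]
Consequently,
\[
 \sum_e\E\|u_e\|_2^2\le C\,\frac{\bar sr}{\eta^2}\;\E\sum_xg_x\bar g_x
 \le CNr^{-\gamma}\eta^{-2}.
\]
The derivative $\partial_fu_e=-GM_fG\mathcal J_eG-G\mathcal J_eGM_fG$ is a sum of
eight operators of the form $G|x\rangle G_{yx'}\langle y'|G$, with coefficients of
modulus at most $\bar s$. Here $\{x,y\}$ and $\{x',y'\}$ are the two bonds involved.
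Using $2\bar g_y\bar g_{x'}\le\bar g_y^2+\bar g_{x'}^2$, we get
\[
 \sum_{e,f}\E\|\partial_fu_e\|_2^2
 \le C\,\frac{\bar s^2r^2}{\eta^2}\;\E\sum_{y,x'}\bar g_y|G_{yx'}|^2\bar g_{x'}
 \le C\,\frac{\bar s^2r^2}{\eta^3}\;\E\sum_yg_y\bar g_y^2
 \le CNr^{-2\gamma}\eta^{-3}.
\]
It remains to bound $\sum_e\partial_eu_e=-GUG$, where
$U:=\sum_e(M_eG\mathcal J_e+\mathcal J_eGM_e)$. The terms containing diagonal entries
of $G$ cancel:
\[
 M_eG\mathcal J_e+\mathcal J_eGM_e=2c_{xy}\big(p_eGp_e-p_e^*Gp_e^*\big).
\]
Hence $|U_{xy}|\le4\bar s|G_{yx}|$, and
\[
 \E\|GUG\|_2^2\le C\bar s^2\eta^{-4}\,\E\|G\|_2^2\le CNr^{-2-2\gamma}\eta^{-5}.
\]
Since $\eta\ge r^{-\gamma}\ge1/r$, all three bounds are at most
$CNr^{-\gamma}\eta^{-2}$. As $G\mathcal JG=\sum_e\xi_eu_e$, the claim follows from
\eqref{eq:div}.
\end{proof}

We now make the energy explicit and write $P^E$ for the Fermi projection. For
$0<k\le\frac12$ let
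\begin{equation}\label{eq:Fk}
 F_k(E):=\sum_x|1-e^{ikx}|^2\,\E|P^E_{0x}|^2,\qquad
 v_k:=\sum_{r=1,2,4,\dots}\min(1,kr)\,r^{-\gamma}.
\end{equation}
Then $v_k\le Ck^\gamma$ if $\gamma<1$, and $v_k\le Ck\ln(1/k)$ if $\gamma=1$.

\begin{lemma}\label{lem:Fk}
For the operator on $\Z$ and every bounded interval $\Delta$,
\begin{equation}\label{eq:Fkbound}
 \int_\Delta\big(F_k(E)-Ck^\gamma\ln(1/k)\big)_+\,\dd E\le C_\Delta\,v_k .
\end{equation}
\end{lemma}

\begin{proof}
We begin on the ring, with $k\in2\pi\Z/N$. Let $\chi$ be multiplication by $e^{ikx}$,
and let $\lambda_j,\psi_j$ be the eigenvalues and normalized eigenvectors of $H$. To a
random matrix $Z$ we associate the measure
\[
 \nu_Z:=\frac1N\,\E\sum_{i,j}|\langle\psi_i,Z\psi_j\rangle|^2\,
 \delta_{(\lambda_i,\lambda_j)}
\]
on $\R^2$. For each Borel set, the square root of its $\nu_Z$-measure is a seminorm in
$Z$. By stationarity, $F_k(E)=N^{-1}\E\|[P^E,\chi]\|_2^2$. This is the
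$\nu_\chi$-measure of the set of pairs $(\lambda,\lambda')$ separated by $E$. Also,
$\dd\nu_{[H,\chi]}=(\lambda-\lambda')^2\,\dd\nu_\chi$.

Let $Q_\eta(E):=[E-\eta,E+\eta]^2$, and let $\eta_*$ be the largest power of $2$ not
exceeding $\min(1,v_k)$. A dyadic decomposition of $|\lambda-\lambda'|$ gives
\begin{equation}\label{eq:dyadic}
 F_k(E)\le\nu_\chi(Q_{\eta_*}(E))+\nu_{[H,\chi]}(\R^2)
 +\sum_{\eta_*<\eta\le1}4\eta^{-2}\,\nu_{[H,\chi]}(Q_\eta(E)),
\end{equation}
where $\eta$ runs over powers of $2$. The first term is at most
$C\eta_*\le Ck^\gamma\ln(1/k)$ by Wegner's estimate. The second equals
$\sum_xs(|x|)|1-e^{ikx}|^2\le Ck^\gamma$.

Write $[H,\chi]=\sum_r2\min(1,kr)\mathcal J_r$, where $r=1,2,4,\dots$ and each
$\mathcal J_r$ is as in Lemma~\ref{lem:golden}. That lemma gives
\begin{equation}\label{eq:long}
 \nu_{\mathcal J_r}(Q_\eta(E))\le C\eta^2r^{-\gamma}
 \qquad\text{if }\eta\ge r^{-\gamma}.
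\end{equation}
Suppose instead that $\eta<\eta':=r^{-\gamma}$. A point of $\R^2$ lies in $Q_\eta(E)$
for a set of $E$ of measure at most $2\eta$. If it does so for some $E\in\Delta$, then
it lies in $Q_{2\eta'}(E')$ whenever $|E'-E|\le\eta'$. Therefore, by \eqref{eq:long},
\begin{equation}\label{eq:short}
 \int_\Delta\nu_{\mathcal J_r}(Q_\eta(E))\,\dd E
 \le\frac{\eta}{\eta'}\int_{\Delta+[-1,1]}\nu_{\mathcal J_r}(Q_{2\eta'}(E'))\,\dd E'
 \le C_\Delta\,\eta\,r^{-2\gamma}.
\end{equation}

For each $\eta$, split $[H,\chi]=Z'_\eta+Z''_\eta$, where $Z'_\eta$ contains the scales
with $r^{-\gamma}\le\eta$. We have $\sum_r\min(1,kr)r^{-\gamma/2}\le Ck^{\gamma/2}$.
Minkowski's inequality, \eqref{eq:long} and \eqref{eq:short} thus give
\[
 \nu_{Z'_\eta}(Q_\eta(E))\le C\eta^2k^\gamma,\qquad
 \int_\Delta\nu_{Z''_\eta}(Q_\eta(E))\,\dd E\le C_\Delta\,\eta\,v_k^2 .
\]
Since $k\le v_k\le C$, the sum in \eqref{eq:dyadic} has $O(\ln(1/k))$ terms and
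$\eta_*\ge cv_k$. The operators $Z'_\eta$ hence contribute at most
$Ck^\gamma\ln(1/k)$ for every $E$. The contribution of the $Z''_\eta$ has integral at
most $C_\Delta v_k^2/\eta_*\le C_\Delta v_k$ over $\Delta$. This proves
\eqref{eq:Fkbound} on the ring.

To pass to $\Z$, identify the ring with an interval centred at the origin, and build
its matrix $H^{(N)}$ from the same standard Gaussians as $H$. Along a subsequence,
almost surely $H^{(N)}\delta_x\to H\delta_x$ for all $x$. By essential
self-adjointness, $H^{(N)}\to H$ in the strong resolvent sense. A fixed $E$ is almost
surely not an eigenvalue of $H$, so the entries of the Fermi projections converge.
Choose $k_N\in2\pi\Z/N$ with $k_N\le k$ and $k_N\to k$. Fatou's lemma, applied in
\eqref{eq:Fk} and in \eqref{eq:Fkbound}, completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:var}]
By stationarity,
\[
 \E V_L=\sum_x\min(|x|,L)\,\E|P^E_{0x}|^2=\sum_{R=1}^L\sum_{|x|\ge R}\E|P^E_{0x}|^2 .
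\]
In particular $\E V_L$ is non-decreasing in $L$. For $|x|\ge R$, the average of
$|1-e^{ikx}|^2$ over $k\in[\frac1{4R},\frac1{2R}]$ is at least a positive constant.
We average \eqref{eq:Fkbound} over these $k$ and sum over $R\le L$. Since
$\sum_{R\le L}R^{-\gamma}\le C\Sigma$, we obtain
\[
 \int_\Delta(\E V_L-C\Sigma\ell)_+\,\dd E\le C_\Delta\times
 \begin{cases}\Sigma\ell,&\gamma=1,\\ \Sigma,&\gamma<1.\end{cases}
\]
Take $L=L_n:=2^{2^n}$ if $\gamma=1$ and $L=L_n:=2^n$ if $\gamma<1$. For large $n$, the
set of $E\in\Delta$ with $\E V_L>\Sigma\ell(\ln\ell)^2$ has measure at most
$C_\Delta n^{-2}$ in the first case and at most $C_\Delta n^{-1}(\ln n)^{-2}$ in the
second. By the Borel--Cantelli lemma, the claimed bound holds along $(L_n)$ for almost
every $E$. In both cases $\Sigma\ell(\ln\ell)^2$ grows by a bounded factor from $L_n$
to $L_{n+1}$. By monotonicity the bound extends to all large $L$.
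\end{proof}

\end{document}
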